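\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[in]{fullpage}
\def\bbR{\mathbb{R}}
\def\calQ{\mathcal{Q}}
\def\calV{\mathcal{V}}
\def\eps{\varepsilon}

\begin{document}

\title{Range Queries on Uncertain Data in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $P$ be a set of $n$ uncertain points in $\bbR^d$, for a fixed $d\ge2$, each described by a histogram of constant size. A query gives an axis-parallel box and asks for the point most likely to lie in it (top-$1$), the $k$ most likely points (top-$k$), or all points whose probability reaches a given value (threshold). We determine the exponent of the space needed for fast exact answers when coordinates and probabilities have $O(\log n)$ bits. For every $\eps>0$, a data structure of size $O(n^{2d-1+\eps})$ answers all three queries in $O(\log n)$ time plus the output size. On a pointer machine, top-$k$ and threshold queries require $n^{2d-1-o(1)}$ space, even if $n^{o(1)}$ search time is allowed. With linear space, they require $\Omega(n^{1-1/3^{d-1}})$ search time.
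\end{abstract}

\section{Introduction}

Measured data are often known only up to a probability distribution, and they usually have more than one attribute. Range queries on such data have nearly linear data structures with polylogarithmic query time on the real line \cite{ACTY,LW}. Li and Wang \cite{LW} left the problem in higher dimensions open. That problem is the subject of this paper.

An {\em uncertain point} $p$ in $\bbR^d$ is given by a {\em histogram}: at most $c$ axis-parallel boxes of positive volume, each with a probability. The point chooses a box according to these probabilities and is uniformly distributed in it. We want to store a set $P$ of $n$ uncertain points so as to answer the following queries for any box $I=[u_1,v_1]\times\cdots\times[u_d,v_d]$.

\begin{description}
\item[Top-1 query:] Find a point $p\in P$ that maximizes $\Pr[p\in I]$.
\item[Top-$k$ query:] For an integer $k$ supplied with $I$, find $k$ points with the greatest values of $\Pr[p\in I]$.
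\item[Threshold query:] For a number $\tau$ supplied with $I$, list the points with $\Pr[p\in I]\ge\tau$. We write $m$ for their number.
\end{description}

We treat $d\ge2$ and $c$ as constants. We assume that the coordinates and probabilities of the histograms, and the coordinates of $I$, are rational numbers with $O(\log n)$ bits.

\subsection{Previous Work}

On the line, threshold queries go back to Cheng {\em et al.} \cite{CXPSV}. Agarwal {\em et al.} \cite{ACTY} achieved $O(n\log^2n)$ space and $O(\log^3n+m)$ query time, and optimal bounds when $\tau$ is fixed in advance. Li and Wang \cite{LW} extended the former bounds to top-$1$ and top-$k$ queries, and improved them for uniform distributions and for unbounded intervals.

In higher dimensions, the index of Tao {\em et al.} \cite{TXC} has no sublinear worst-case guarantee. Esmailpour {\em et al.} \cite{EGRS} obtained nearly linear space and polylogarithmic search time when a constant additive error in the probabilities is allowed. They also proved a conditional hardness result for exact queries on large discrete distributions in the plane. Afshani {\em et al.} \cite{ACG} considered counting the weighted point sets that place enough weight in a query box. The exponent $2d-1$ occurs in their work too, in an upper bound that tabulates $2d-2$ sides of the box and in a conditional lower bound. These results on discrete distributions do not settle our problem. With $O(1)$ locations per point, reporting is just orthogonal range searching. With densities, tabulation fails because the probabilities keep changing between consecutive box coordinates.

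To our knowledge, the best exact bounds so far come from general tools. A threshold query is a point enclosure query among semialgebraic sets in $\bbR^{2d+1}$, which takes $O(\log n+m)$ time with $O(n^{2d+1+\eps})$ space \cite{AAEZ}. By Lemma~\ref{lem:pieces} and segment trees, it also reduces to halfspace range reporting in dimension $3^d$. For $d=2$, this lowers the space to $O(n^{4+\eps})$ \cite{CS}. The same reduction gives nearly linear space with $O(n^{1-2/(3^d-1)+\eps}+m)$ query time \cite{Mat}. We know of no earlier polynomial lower bound for histograms of constant size.

\subsection{Our Results}

Table~\ref{tab:results} compares our bounds with those above.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
Queries & Space & Search Time & Source\\
\midrule
Threshold ($d=2$) & $O(n^{4+\eps})$ & $O(\log n)$ & via \cite{CS}\\
Threshold & $O(n^{2d+1+\eps})$ & $O(\log n)$ & via \cite{AAEZ}\\
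Top-1, top-$k$, threshold & $O(n^{2d-1+\eps})$ & $O(\log n)$ & Theorem~\ref{theo:upper}\\
Top-$k$, threshold & $\Omega(n^{2d-1-o(1)})$ & $n^{o(1)}$ & Theorem~\ref{theo:fast}\\
\midrule
Threshold & $O(n^{1+\eps})$ & $O(n^{1-2/(3^d-1)+\eps})$ & via \cite{Mat}\\
Top-$k$, threshold & $O(n)$ & $\Omega(n^{1-3/3^d})$ & Theorem~\ref{theo:linear}\\
\bottomrule
\end{tabular}
\vspace{0.1in}
\caption{Bounds in $\bbR^d$. A query takes the search time plus time linear in the output size. The lower bounds are for pointer machines. Theorem~\ref{theo:upper} needs $O(\log n)$-bit numbers, while the general tools do not.}
\label{tab:results}
\end{table}

\begin{itemize}
\item One data structure of size $O(n^{2d-1+\eps})$ answers top-$1$, top-$k$, and threshold queries in $O(\log n)$, $O(\log n+k)$, and $O(\log n+m)$ worst-case time. This size is smaller, by a factor of $n$, than Sharir's bound \cite{Sh} on the complexity of the upper envelope of $n$ functions of $2d$ variables.
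\item The exponent $2d-1$ is optimal. A pointer machine with search time $Q$ for top-$k$ or threshold queries needs $\Omega(n^{2d-1}/Q^{O(1)})$ space. The hard instances also use $O(\log n)$-bit numbers. Thus the space for fast queries goes from nearly linear on the line to nearly cubic in the plane.
\item Linear space forces $\Omega(n^{1-1/3^{d-1}})$ search time. Together with \cite{Mat}, our bound shows that the best search time for threshold queries with nearly linear space is $n^{1-\Theta(3^{-d})}$.
\end{itemize}

The data structure relies on one algebraic fact: $\Pr[p\in I]$ is piecewise linear in $u_d$, with a slope that does not involve $v_d$. Suppose two points with very different slopes have nearly equal probabilities. Then we can estimate $u_d$ from the other $2d-1$ coordinates, so it need not be indexed. If instead all nearly tied points have similar slopes, we can retrieve them by slope, which again takes only $2d-1$ parameters. This case distinction is modeled on the broad--narrow argument of Bourgain and Guth \cite{BG}.

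Section~\ref{sec:pre} collects the tools. Section~\ref{sec:upper} describes the data structure, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}
\label{sec:pre}

We work on a pointer machine whose nodes hold $O(1)$ pointers and $O(1)$ real numbers, with unit-cost arithmetic. All polynomials have constant degree and a constant number of variables. A {\em sign class} of a set of polynomials is a maximal set of points on which each of them has constant sign ($+$, $0$, or $-$).

Let $\calV$ be the linear space spanned by the $3^d$ products $w_1w_2\cdots w_d$ with $w_j\in\{1,u_j,v_j\}$.

\begin{lemma}\label{lem:pieces}
For each $p\in P$, the space $\bbR^{2d}$ can be partitioned into $O(1)$ products of intervals, called pieces, such that for the query boxes of each piece, $\Pr[p\in I]$ is a polynomial of $\calV$ with $O(\log n)$-bit coefficients.
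\end{lemma}
\begin{proof}
For $u_j\le v_j$, the length of $[u_j,v_j]\cap[a,b]$ is $\psi(v_j)-\psi(u_j)$, where $\psi(x)=\min\{b,\max\{a,x\}\}$. The probability is a linear combination of $c$ products of such lengths, with one factor for each $j$. It suffices to cut each of the $2d$ axes at the corresponding coordinates of the boxes of $p$.\qed
\end{proof}

We use three known results. The first two are statements about hyperplanes, applied after each monomial has been replaced by a new variable.

\medskip\noindent
{\bf Point location \cite{DL}:} Any $r\ge2$ polynomials have $r^{O(1)}$ sign classes, and a data structure of size $r^{O(1)}$ finds the class of a given point in $O(\log r)$ time.

\medskip\noindent
{\bf Cuttings \cite{Ch93}:} Given a finite multiset of polynomials and $r\ge2$, there are $r^{O(1)}$ other polynomials such that, on each of their sign classes, at most a $1/r$ fraction of the given ones have nonconstant sign. (Take the facet hyperplanes of a $(1/r)$-cutting.)

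\medskip\noindent
{\bf Polynomial partitions \cite{GK,MP}:} Fix $D\ge2$ and a degree bound $\delta$. There is a constant $C_0\ge1$, and for every $r\ge2$ there is a number $T=T(D,r)$, with the following property. For every finite $W\subset\bbR^D$ with $|W|>T$, there are a number $r'\ge r$, at most $T$ connected sets $S_j$, and pairwise disjoint subsets $W_j\subseteq W\cap S_j$ such that
\[
|W_j|\le |W|/r'\qquad\text{and}\qquad \sum_j|W_j|\ge |W|/(2D).
\]
Each $S_j$ is defined by at most $T$ polynomial inequalities of degree at most $T$. Every polynomial of degree at most $\delta$ has nonconstant sign on at most $C_0(r')^{1-1/D}$ of the sets $S_j$. (This is the most populated level of the multilevel partition in \cite[Theorems 1.1 and 1.3]{MP}.)

\medskip
An {\em item} $i$ consists of a polynomial $f_i$, called its {\em value}, and a {\em condition}, which is a conjunction of two polynomial inequalities. The item is {\em active} at the points that satisfy its condition. Cuttings let us fix the order of the items approximately.

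\begin{lemma}\label{lem:stable}
Let $A$ be a set of at most $N$ items, let $0<h\le N/2$, and let $\Delta\ge0$. There are $(N/h)^{O(1)}$ polynomials such that each of their sign classes $\sigma$ has a set $B_\sigma$ of at most $h$ items with the following properties. For every $i\in A\setminus B_\sigma$,
\begin{enumerate}
\item $i$ is active either everywhere or nowhere on $\sigma$;
\item there are at most $h$ items $j$, called the exceptions of $i$, for which $f_j-f_i$ or $f_j-f_i+\Delta$ has nonconstant sign on $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a cutting with $r=4N/h$ for the at most $2N$ polynomials in the conditions, and one with $r=4N^2/h^2$ for the at most $2N^2$ polynomials in the second property. On a common sign class, at most $h/2$ items violate the first property. At most $h^2/2$ polynomials of the second kind have nonconstant sign, so at most $h/2$ items violate the second.\qed
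\end{proof}

Now suppose the items are divided into groups, and let $\kappa>0$. An item $i$ is {\em $\kappa$-high} at $w$ if it is active at $w$ and at most $\kappa$ active items $j$ of its group, including $i$, satisfy $f_j(w)\ge f_i(w)$. At a single point, each group has at most $\kappa$ such items. The next lemma plays the role of a shallow cutting \cite{Mat} for all groups at once. It is important that the number of parts does not depend on the number of groups.

\begin{lemma}\label{lem:high}
Fix $D\ge2$ and $0<\eps<1$, and let $\rho$ exceed a suitable constant. Let $A$ be a set of at most $N$ items on $\bbR^D$ in at most $F$ groups, and suppose $\kappa F\le N/\rho^2$. Every finite $W\subset\bbR^D$ can be partitioned into $O(\rho^{D+\eps}\log(2|W|))$ parts such that, for each part, at most $N/\rho$ items are $\kappa$-high at some point of it. The part of a point of $W$ is determined by the signs of $O(\rho^{D+\eps}\log\rho\log(2|W|))$ polynomials.
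\end{lemma}
\begin{proof}
We may assume $\kappa\ge1$, since otherwise no item is high. We will find a region $\Gamma$, defined by $O(\log\rho)$ polynomials, such that $|W\cap\Gamma|=\Omega(|W|/\rho^{D+\eps})$ and at most $N/\rho$ items are high at some point of $W\cap\Gamma$. Removing $W\cap\Gamma$ and repeating then proves the lemma, with each point assigned to the first region that contains it.

We maintain a region $\Gamma$, a set $W'\subseteq W\cap\Gamma$, and a set $A'\subseteq A$ containing every item that is high at some point of $W\cap\Gamma$. They satisfy
\begin{equation}\label{eq:density}
|A'|/N\le\bigl(|W'|/|W|\bigr)^{1/(D+\eps)}.
\end{equation}
We start with $\bbR^D$, $W$, and $A$, and stop once $|A'|\le N/\rho$. Choose a constant $r\ge2$ with $r^{1/D-1/(D+\eps)}\ge20DC_0$. If $|W'|\le T$, we replace $\Gamma$ by one point of $W'$ and stop, as at most $\kappa F\le N/\rho$ items are high there. Otherwise, take a polynomial partition of $W'$ and put $\chi=C_0(r')^{1-1/D}$. Say that an item of $A'$ {\em uses} $S_j$ if it is high at some point of $W\cap S_j$, and let $N_j$ be the number of items using $S_j$. We claim that
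\begin{equation}\label{eq:uses}
\sum_jN_j\le5\chi|A'|.
\end{equation}

The {\em type} of an item is the collection of sets that it uses and throughout which it is active. An item uses at most $2\chi$ sets outside its type. Classify the items of $A'$ by group and type, and consider a class of $\nu\ge4\kappa$ items. Let $S$ belong to their type. If the difference of two of their values has constant sign on $S$, then one value is at least the other throughout $S$. Each item of the class is high somewhere in $S$, so it is dominated in this way by at most $\kappa-1$ others. Since $(\kappa-1)\nu\le\frac12\binom{\nu}{2}$, at least half of the differences have nonconstant sign on $S$. By averaging, a single difference has nonconstant sign on at least half of the sets of the type. The type therefore has at most $2\chi$ sets, and each item of the class uses at most $4\chi$ sets.

The remaining classes contain at most $4\kappa F2^T$ items. They account for at most $4T2^T\kappa F\le4T2^T|A'|/\rho\le|A'|$ uses when $\rho$ is large. This proves \eqref{eq:uses}.

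Let $\omega_j=|W'_j|/|W'|$ and ignore the indices with $\omega_j<1/(4DT)$. The other $\omega_j$ sum to at least $1/(4D)$, so one of them has $N_j\le20D\chi\omega_j|A'|$. As $\omega_j\le1/r'\le1/r$, we get
\[
N_j/|A'|\le20DC_0\,\omega_j^{1/D}\le\omega_j^{1/(D+\eps)}.
\]
We pass to $\Gamma\cap S_j$, to $W'_j$, and to the items using $S_j$. This preserves \eqref{eq:density}.

Before every step, \eqref{eq:density} gives $|W'|>|W|/\rho^{D+\eps}$. Every step keeps at least a constant fraction of $W'$, and every step but the last keeps at most half. Hence there are $O(\log\rho)$ steps, and the final region is as required.\qed
\end{proof}

\section{The Data Structure}
\label{sec:upper}

We solve a ranking problem for polynomials in Section~\ref{sec:ranking} and reduce the three range queries to it in Section~\ref{sec:queries}.

\subsection{The Ranking Problem}
\label{sec:ranking}

Fix $D\ge2$. A query is a point $q=(t,x,y)\in\bbR^{D-1}\times\bbR\times\bbR$, and we write $w=(t,y)\in\bbR^D$. A {\em site} is a polynomial of the form
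\[
f(q)=a_f(t)\,x+b_f(t,y),
\]
and $a_f(t)$ is its {\em slope}. We are given $n$ sites, a finite set $\calQ$ of possible queries, and an integer $U\ge\max\{n,|\calQ|\}$. For every $q\in\calQ$ and all distinct sites $f,f'$, we assume
\begin{equation}\label{eq:precision}
|x|\le U,\qquad |a_f(t)|<U,\qquad |f(q)-f'(q)|\ge1/U.
\end{equation}
The site with the $k$-th largest value at $q$ has {\em rank} $k$. Ranks always refer to all $n$ sites. A list {\em serves} the site of rank $k$ if that site occurs among its first $3k$ entries. Given $q\in\calQ$, we want pointers to $O(1)$ stored lists that together serve every site.

Fix $0<\eps<1$ and put
\[
\rho=\lceil U^\gamma\rceil,\qquad M=\rho^{\lceil1/\eps\rceil},
\]
where the small constant $\gamma>0$ is chosen in Lemma~\ref{lem:space}. We may assume that $U$ exceeds any given constant. The {\em scales} are those of the numbers $U,U/M,U/M^2,\ldots$ that are at least $U^{-2}$, so there are $O(1)$ of them. A {\em window} of scale $\lambda$ is an interval $[z,z+\lambda)\subseteq[-U,U)$ whose endpoint $z$ is an integer multiple of $\lambda$.

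We build one tree for each scale $\lambda$. Its input is a query $q$ together with a window, and its task is to serve the sites whose slopes lie in that window. To answer $q$, we enter the tree of scale $U$ once with $[-U,0)$ and once with $[0,U)$.

Every node has a nonempty set $A$ of items, whose values are sites, and a number $N\ge|A|$. At any input, distinct active items have distinct sites. Every node also has a tolerance $\Delta\ge0$. We set
\[
h=N/\rho^4
\]
and apply Lemma~\ref{lem:stable}. Only the inputs that reach the node are considered, and we fix one of them as a representative of each class $\sigma$ that they meet. Let $G_\sigma$ be the items outside $B_\sigma$ that are active on $\sigma$, sorted by decreasing value at the representative. The node stores the list $L_\sigma$ consisting of $B_\sigma$ followed by $G_\sigma$. On receiving an input, it finds $\sigma$ by point location and returns a pointer to $L_\sigma$.

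An active item is {\em leading} if its site has rank at most $h$.

\begin{lemma}\label{lem:list}
The list $L_\sigma$ serves the site of every active item that is not leading.
\end{lemma}
\begin{proof}
Let the site have rank $k>h$. If the item is in $B_\sigma$, its position is at most $h$. Otherwise, each item before it is in $B_\sigma$, or is one of its exceptions, or is active and has a larger value at $q$. Its position is thus at most $2h+k\le3k$.\qed
\end{proof}

If $h<1$, there are no leading items and the node is a leaf. Otherwise the node hands its leading items to other nodes, in a way that depends on its kind. Children without items are omitted.

\subsubsection{Window Nodes}
In a window node, an item is a site $f$ with the condition $z\le a_f(t)<z+\lambda$, where $z$ is regarded as a variable. We take $\Delta=0$. The root is a window node with all sites and $N=n$.

We apply Lemma~\ref{lem:high} once to the points $(t,z)\in\bbR^D$ of the inputs reaching the node. We use a single group, replace all values by zero, and take $\kappa=h$. For each part we create a {\em reducing child}. It is a window node with parameter $N/\rho$ that holds the items that are high in the part. An input is then forwarded as follows.

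\begin{enumerate}
\item If $G_\sigma$ is empty, at most $h$ items are active, so all of them are high. The input goes to the reducing child of $(t,z)$.
\item Otherwise, fix a site $f_0$ of $G_\sigma$. Every active site satisfies $|a_f(t)-a_{f_0}(t)|<\lambda$. The query goes to the {\em splitting child} of $\sigma$. This child has an item $(f,j)$ for every site $f$ of $A$ and every integer $-M^2\le j<M^2$, with value $f$ and condition
\[
j\lambda/M^2\le a_f(t)-a_{f_0}(t)<(j+1)\lambda/M^2.
\]
The items with the same index $j$ form a group. The child is an anchored node, as defined next, with parameters $2M^2N$, $F=2M^2$, $X=0$, and $e=U$.
\end{enumerate}

\subsubsection{Anchored Nodes}
Besides $A$ and $N$, an anchored node has a bound $F$ on its number of groups, a rational function $X(w)$ called the {\em anchor}, and a number $e\le U$. For every query reaching the node, the denominator of $X$ is nonzero and
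\[
|x-X(w)|\le e.
\]
We take $\Delta=e\lambda/M^2$. For an item $i$, let $g_i(w)=f_i(t,X(w),y)$. The slopes of two active items $i,j$ of the same group differ by less than $\lambda/M^2$. For such items, therefore,
\begin{equation}\label{eq:anchor}
g_j(w)\ge g_i(w)\quad\Longrightarrow\quad f_j(q)\ge f_i(q)-\Delta.
\end{equation}
The following lemma describes the items that can satisfy the right-hand side when $i$ is leading.

\begin{lemma}\label{lem:near}
Let $h\ge1$. Each class $\sigma$ has a set $H_\sigma$ of at most $5h$ items, and a subset of $G_\sigma$ whose members are called near, such that the following hold for every query $q$ of $\sigma$.
\begin{enumerate}
\item The values of any two near items differ by at most $\Delta$. If a near item exists, then $\Delta\ge1/U$.
\item If $i$ is leading, $j$ is active, and $f_j(q)\ge f_i(q)-\Delta$, then $j$ is near or belongs to $H_\sigma$.
\end{enumerate}
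\end{lemma}
\begin{proof}
If $|G_\sigma|\le3h$, take $H_\sigma=B_\sigma\cup G_\sigma$ and no near items. Otherwise, let $i^*$ be the item in position $\lceil2h\rceil\le3h$ of $G_\sigma$. Let $H_\sigma$ consist of $B_\sigma$, the first $\lceil2h\rceil$ items of $G_\sigma$, and the exceptions of $i^*$. Each $j\in G_\sigma\setminus H_\sigma$ satisfies one of
\[
f_{i^*}-\Delta\le f_j<f_{i^*}\qquad\text{or}\qquad f_j<f_{i^*}-\Delta
\]
throughout $\sigma$. We call $j$ near in the first case. The first statement now follows from \eqref{eq:precision}.

At $q$, at least $\lceil2h\rceil-1-h\ge h-1$ items of $G_\sigma$ have larger values than $i^*$. So the site of $i^*$ has rank at least $h$, and $f_i(q)\ge f_{i^*}(q)$ for every leading $i$. The second statement follows.\qed
\end{proof}

Put $\kappa=5h\rho/F$, so that $\kappa F=5N/\rho^3\le N/\rho^2$. We apply Lemma~\ref{lem:high} once to the points $w$ of the queries reaching the node, using the values $g_i$. To make these polynomials, we multiply them by the square of the denominator of $X$, which preserves their order at these points. For each part we create a reducing child that holds the items that are high in the part and has parameters $(N/\rho,F,X,e)$. These children are shared by all classes $\sigma$.

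All children of an anchored node are anchored. A query of class $\sigma$ is forwarded according to two cases.

\begin{enumerate}
\item {\em Two near items have group indices that differ by more than $M$.} Fix such a pair, with sites $f$ and $f'$. Their slopes differ by at least $\lambda/M$ throughout $\sigma$. Define $X'=(b_{f'}-b_f)/(a_f-a_{f'})$. Then
\[
|x-X'(w)|=\frac{|f(q)-f'(q)|}{|a_f(t)-a_{f'}(t)|}\le\frac{\Delta}{\lambda/M}=\frac eM.
\]
The query goes to the {\em re-anchoring child} of $\sigma$, which has the same items and parameters $(N,F,X',e/M)$. Since $X'$ is defined by two sites alone, the degree of the anchors does not grow along the tree.

\item {\em All near items, if any, lie in $M+1$ consecutive groups.} We divide the groups into three kinds and carry out all of the following.
\begin{enumerate}
\item Consider the groups that contain a near item. The slopes of their active items lie in an interval of length $(M+1)\lambda/M^2\le2\lambda/M$, which we compute from $a_{f_0}(t)$. It meets at most three windows of scale $\lambda/M$. We enter the tree of that scale with each of them.
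\item Call any other group {\em crowded} if it has more than $\kappa$ items of $H_\sigma$. There are fewer than $5h/\kappa=F/\rho$ crowded groups. The query goes to the {\em crowded child} of $\sigma$, which holds the items of these groups and has parameters $(N,F/\rho,X,e)$.
\item In a remaining group, every leading item is $\kappa$-high at $w$, by \eqref{eq:anchor} and Lemma~\ref{lem:near}. The query goes to the reducing child of $w$.
\end{enumerate}
\end{enumerate}

Cases 1 and 2(a) arise only if there is a near item, and then $e\lambda/M^2\ge1/U$. As $e,\lambda\le U$, both $e/M$ and $\lambda/M$ are at least $U^{-2}$. Hence the tree needed in 2(a) exists, and every anchored node has $e\ge U^{-2}$.

\subsubsection{Analysis}
Consider a path from the root of a tree with $\alpha$ reducing, $\beta$ crowded, and $\eta$ re-anchoring edges. It has at most one splitting edge. Its last node has $1\le N\le2M^2n/\rho^\alpha$. Using also $F\ge1$ and $e\ge U^{-2}$, we obtain
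\begin{equation}\label{eq:path}
\rho^\alpha\le2M^2n,\qquad\rho^\beta\le2M^2,\qquad M^\eta\le U^3.
\end{equation}
In particular, every tree has constant depth.

\begin{lemma}\label{lem:time}
A query visits $O(1)$ nodes and takes $O(\log U)$ time. The returned lists serve every site.
\end{lemma}
\begin{proof}
A node forwards a query to at most two children and makes at most three calls to the next scale. The depth and the number of scales are constant, so $O(1)$ nodes are visited. Each performs $O(1)$ point locations and finds at most three windows by bisection, in $O(\log U)$ time.

We show, by induction from the last calls backwards, that the site of every item active at a visited node is served. Lemma~\ref{lem:list} handles the items that are not leading. In every case above, the site of a leading item has an active item at one of the nodes to which the query is forwarded. Finally, every site is active in one of the two initial calls.\qed
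\end{proof}

\begin{lemma}\label{lem:space}
For a suitable $\gamma$, the total size is $O(n^DU^{C\eps})$, where $C$ does not depend on $\eps$.
\end{lemma}
\begin{proof}
Each node has at most $\rho^{c_1}$ classes, where $c_1$ depends only on $D$ and the degree of the sites. This bounds its number of splitting, crowded, and re-anchoring children. A tree has $U^{O(1)}$ possible inputs, so by Lemma~\ref{lem:high} a node has at most $\rho^{D+2\eps}$ reducing children when $U$ is large. The lists and point location structures of a node take at most $N\rho^{c_2}$ space, where $c_2$ depends on $\eps$ but not on $\gamma$.

There are $O(1)$ possible sequences of edge kinds. Fix one, with counts $\alpha,\beta,\eta$ as above. By \eqref{eq:path} and the definition of $M$, we have $\rho^\eta\le U^{3\eps}$. The nodes reached by this sequence occupy at most
\[
\rho^{(D+2\eps)\alpha+c_1(\beta+\eta+1)}\cdot\frac{2M^2n}{\rho^\alpha}\,\rho^{c_2}
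\ \le\ (2M^2n)^{D+2\eps}\,\bigl(2M^2\rho\,U^{3\eps}\bigr)^{c_1}\rho^{c_2}
\]
space. Choose $\gamma$ so small that $M$ and $\rho^{c_2}$ are at most $U^\eps$. Since $n\le U$, the lemma follows.\qed
\end{proof}

Rescaling $\eps$ gives the result of this subsection.

\begin{theorem}\label{theo:ranking}
For every $\eps>0$, the ranking problem has a data structure of size $O(n^DU^\eps)$ that, for any $q\in\calQ$, returns in $O(\log U)$ time $O(1)$ lists that together serve every site.\qed
\end{theorem}

\subsection{Top-1, Top-$k$, and Threshold Queries}
\label{sec:queries}

We first dispose of the pieces of Lemma~\ref{lem:pieces} by canonical sets, as is done on the line in \cite{ACTY,LW}. On each of the $2d$ axes, the endpoints of all pieces define $O(n)$ elementary intervals. Over these we build a tree of degree $\lceil n^\eps\rceil$ and constant depth. A {\em canonical box} is a product of $2d$ node intervals, one from each tree. Each piece is a disjoint union of $O(n^{2d\eps})$ canonical boxes, and we assign its polynomial to each of them. The polynomials assigned to one box form a {\em canonical set}.

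The canonical sets have total size $O(n^{1+2d\eps})$, and each has at most one polynomial per point of $P$. A query lies in $O(1)$ canonical boxes, and those with nonempty sets are found in $O(\log n)$ time by binary search. Together, these sets contain exactly one polynomial for each $p\in P$, and its value is $\Pr[p\in I]$.

Put $x=u_d$, $y=v_d$, and $t=(u_1,v_1,\ldots,u_{d-1},v_{d-1})$. Every polynomial of $\calV$ has the form $a(t)x+b(t)y+b'(t)$, so it is a site with $D=2d-1$. Let $\calQ$ be the set of all $n^{O(1)}$ query boxes with coordinates of the allowed length. On $\calQ$, all polynomials take rational values with $O(\log n)$ bits, so unequal values differ by at least some $\mu=n^{-O(1)}$. We break ties by adding $i\mu/(2n)$ to the polynomials of the $i$-th point, which preserves all strict inequalities. Now \eqref{eq:precision} holds with $U=n^{O(1)}$.

We build the structure of Theorem~\ref{theo:ranking} on every nonempty canonical set. The total size is
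\[
O\bigl(n^{D-1}\cdot n^{1+2d\eps}\cdot U^\eps\bigr)=n^{2d-1+O(\eps)}.
\]

Given $I$, we obtain $O(1)$ lists in $O(\log n)$ time. The rank of a point within its canonical set is at most its rank in $P$. Hence the top $k$ points of $P$ are among the first $3k$ entries of these lists. We collect those entries, remove duplicates by marking, and apply linear-time selection. This answers a top-$k$ query in $O(k)$ further time.

For a threshold query, we repeat the last step on the same lists with $k=1,2,4,\ldots$, until a selected point has probability below $\tau$ or all points have been selected. This takes $O(m+1)$ time. After rescaling $\eps$, we have our main theorem.

\begin{theorem}\label{theo:upper}
Let $d\ge2$, and suppose that the histograms and query boxes are given by $O(\log n)$-bit numbers. For every $\eps>0$, there is a data structure on $P$ of size $O(n^{2d-1+\eps})$ that answers top-$1$ queries in $O(\log n)$ time, top-$k$ queries in $O(\log n+k)$ time, and threshold queries in $O(\log n+m)$ time.\qed
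\end{theorem}

\section{The Lower Bounds}
\label{sec:lower}

We use the standard pointer machine model for reporting \cite{Ch90}. A data structure is a directed graph with $S$ nodes and constant outdegree, and each node names at most one point of $P$. A query starts at a root, follows edges out of visited nodes, and must visit a node naming each point of its answer. All other computation is free. The structure has {\em search time} $Q\ge1$ if a query with $k$ answers visits $O(Q+k)$ nodes.

The following counting argument is due to Chazelle \cite{Ch90}; see also \cite{CR,AC}.

\begin{lemma}\label{lem:pointer}
Let $\alpha,\beta$ be positive integer constants. Suppose a family of queries has answers $T_1,T_2,\ldots$, each of size at least $\max\{Q,\beta\}$, and every set of $\beta$ points is contained in at most $\alpha$ of them. Then $S=\Omega(\sum_i|T_i|)$.
\end{lemma}
\begin{proof}
The $i$-th query explores a tree with $O(|T_i|)$ nodes. Mark one node for each point of $T_i$. An Euler tour of the tree contains $\lfloor|T_i|/\beta\rfloor$ disjoint stretches, each with the first visits to $\beta$ marked nodes, and at least half of them have length $O(1)$. A short stretch gives a set of $\beta$ points that are all reachable in $O(1)$ steps from one node. The graph has $O(S)$ such sets, and each is obtained at most $\alpha$ times.\qed
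\end{proof}

We also need a converse of Lemma~\ref{lem:pieces}.

\begin{lemma}\label{lem:realize}
Let $f_1,\ldots,f_n\in\calV$ have $O(\log n)$-bit coefficients. There are uncertain points $p_1,\ldots,p_n$, each with $3^d+1$ boxes and $O(\log n)$-bit data, with the following property. For every $\xi\in[-\frac12,\frac12]^{2d}$ with $O(\log n)$-bit coordinates and every real $\zeta$, the set $\{p_i: f_i(\xi)\ge\zeta\}$, if nonempty, is the answer to a threshold query and to a top-$k$ query.
\end{lemma}
\begin{proof}
For $\xi=(u_1,v_1,\ldots,u_d,v_d)$, let $I=\prod_j[\frac12+u_j,\frac52+v_j]$. Its $j$-th side meets $[0,1]$, $[1,2]$, and $[2,3]$ in lengths $\frac12-u_j$, $1$, and $\frac12+v_j$. So the volumes of $I\cap C$, for the $3^d$ unit cubes $C$ of $[0,3]^d$, form a basis of $\calV$. Write $f_i=\sum_Cc_{iC}\,\mathrm{vol}(I\cap C)$ and choose a positive $\mu=n^{-O(1)}$ with $\mu|c_{iC}|\le3^{-d}/2$ for all $i$ and $C$. Let $p_i$ choose $C$ with probability $3^{-d}/2+\mu c_{iC}$, and $[4,5]^d$ with the remaining probability. Then $\Pr[p_i\in I]$ equals $\mu f_i(\xi)$ plus a term that does not depend on $i$.\qed
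\end{proof}

\subsection{Data Structures with Fast Queries}

Let $D=2d-1$. We simulate point queries among thin slabs in $\bbR^D$, the source of the known lower bounds for simplex range reporting \cite{CR,Af}. As in Erickson's reduction to halfspaces \cite{Er}, squaring a linear form turns a slab into one inequality. The difficulty is that $\calV$ contains none of $u_j^2$, $u_jv_j$, and $v_j^2$. We overcome it by placing the queries on a curved hypersurface and choosing the slab directions to fit that surface.

Let $K\ge2$ be an integer. For $\theta\in\{1,\ldots,K\}$ and $\xi\in\bbR^D$, define
\[
\ell_\theta(\xi)=\sum_{j=1}^D\sqrt{\theta+j}\;\xi_j.
\]

\begin{lemma}\label{lem:directions}
There is an integer $c_3$, depending only on $d$, such that for every $\xi\ne0$, fewer than $2^D$ values of $\theta$ satisfy $|\ell_\theta(\xi)|<K^{-c_3}\|\xi\|_\infty$.
\end{lemma}
\begin{proof}
Let $\xi\ne0$, and let $j_0$ be the least index with $\xi_{j_0}\ne0$. For any choice of signs, $\sum_j\pm\sqrt{\theta+j}\,\xi_j$ is analytic for real $\theta>-j_0$. It is not identically zero, because its derivative is unbounded near $-j_0$. The product over all choices of signs is thus a nonzero polynomial in $\theta$ of degree at most $2^{D-1}$. It follows that no $2^D$ of the forms $\ell_\theta$ vanish at a common nonzero vector.

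Among any $2^D$ of the forms, some $D$ therefore have a nonzero determinant. This determinant is an algebraic integer of degree at most $2^{D^2}$, and its conjugates have absolute value $K^{O(1)}$. Its norm is a nonzero integer, so its absolute value is at least $K^{-O(1)}$. By Cramer's rule, for every $\xi$, one of these $D$ forms has $|\ell_\theta(\xi)|\ge K^{-c_3}\|\xi\|_\infty$.\qed
\end{proof}

Write $\xi=(u_1,\ldots,u_d,v_1,\ldots,v_{d-1})$ and define
\[
R=\sum_{j=1}^du_j^2,\qquad v_d=R-\sum_{j<d}v_j,\qquad\zeta(\xi)=\sum_{j=1}^dj\,u_j^2.
\]
Let $\hat\xi=(u_1,v_1,\ldots,u_d,v_d)$ be the resulting point of $\bbR^{2d}$.

\begin{lemma}\label{lem:square}
For each $\theta$, there is a $G_\theta\in\calV$ with coefficients of absolute value $O(K)$ such that $G_\theta(\hat\xi)+\zeta(\xi)=\ell_\theta(\xi)^2+O(K\|\xi\|_\infty^3)$.
\end{lemma}
\begin{proof}
Write $\ell_\theta=\sum_{j=1}^d(\beta_ju_j+\alpha_jv_j)$, where $\beta_j^2=\theta+j$ and $\alpha_d=0$. Since $\sum_j\beta_j^2u_j^2=\theta R+\zeta$, we have
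\[
\ell_\theta^2-\zeta=\sum_{i\ne j}(\beta_iu_i+\alpha_iv_i)(\beta_ju_j+\alpha_jv_j)+\theta R+\sum_{j<d}(2\alpha_j\beta_ju_j+\alpha_j^2v_j)\,v_j.
\]
The first sum is in $\calV$. Replace $R$ by $\sum_jv_j$, which has the same value at $\hat\xi$. In the last sum, replace the final factor $v_j$ by $-\sum_{i\ne j}v_i$, whose value at $\hat\xi$ is $v_j-R$. The resulting polynomial $G_\theta$ is in $\calV$, and the value has changed by $O(K\|\xi\|_\infty R)$.\qed
\end{proof}

We now build the instance. Let $K=\lceil Q\rceil+3\cdot2^D$ and $N=\lfloor n/(C_1K^2)\rfloor$ for a large constant $C_1$. We may assume $N\ge1$, since otherwise the bound we are proving is trivial. Let $\eta=n^{-4}$ and $\omega=\eta/N$. On the cube $[0,\eta]^D$, each $\ell_\theta$ takes values in $[0,J\omega]$ for an integer $J=O(KN)$. For $1\le\theta\le K$ and integers $0\le b\le J$, take the polynomial
\[
f_{\theta,b}=\omega^2-G_\theta+2b\omega\,\ell_\theta-b^2\omega^2\ \in\calV,
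\]
with its coefficients rounded to multiples of $n^{-11}$. There are at most $n$ of these. We pad the instance with copies of the constant $-1$, which will never be reported, and apply Lemma~\ref{lem:realize}.

For $\xi\in[0,\eta]^D$, Lemma~\ref{lem:square} gives
\[
f_{\theta,b}(\hat\xi)-\zeta(\xi)=\omega^2-\bigl(\ell_\theta(\xi)-b\omega\bigr)^2+O(n^{-11}).
\]
Since $\omega^2\ge n^{-10}$, the error is at most $\omega^2/2$ for large $n$. Hence the query $(\hat\xi,\zeta(\xi))$ reports $f_{\theta,b}$ whenever $|\ell_\theta(\xi)-b\omega|\le\omega/2$, and only if $|\ell_\theta(\xi)-b\omega|<3\omega/2$. It reports between one and three polynomials for each $\theta$, so at least $K$ in all.

Let $\xi$ range over the points of the cube whose coordinates are multiples of $3K^{c_3}\omega$. There are at least $(N/(3K^{c_3}))^D$ of them. If two such queries $\xi\ne\xi'$ both report $f_{\theta,b}$, then
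\[
|\ell_\theta(\xi-\xi')|<3\omega\le K^{-c_3}\|\xi-\xi'\|_\infty.
\]
By Lemma~\ref{lem:directions}, their answers share fewer than $3\cdot2^D$ points. Lemma~\ref{lem:pointer}, with $\alpha=1$ and $\beta=3\cdot2^D$, gives $S=\Omega(n^D/K^{O(1)})$.

\begin{theorem}\label{theo:fast}
Let $d\ge2$ and $c\ge3^d+1$. Any pointer machine data structure with search time $Q$ for top-$k$ or threshold queries has worst-case size $\Omega(n^{2d-1}/Q^{C})$, where $C$ depends only on $d$. This holds even for $O(\log n)$-bit inputs and queries. In particular, the exponent $2d-1$ in Theorem~\ref{theo:upper} cannot be lowered.\qed
\end{theorem}

\subsection{Data Structures of Linear Size}

When space is small, the hardness comes from the dimension $3^d$ of $\calV$ and not from the number of query coordinates. We simulate point queries among graphs of univariate polynomials, a type of instance used by Afshani and Cheng \cite{AC}.

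Let $g=3^{d-1}$ and $H=\lfloor n^{1/g}\rfloor$, and let $K\le n$ be a positive integer. Consider the $H^g$ polynomials $\pi(t)=\sum_{i=0}^{g-1}\pi_it^i$ with all $\pi_i\in\{1,\ldots,H\}$. The queries are indexed by the integer pairs $(t,y)$ with $1\le t\le K$ and $1\le y\le Y$, where $Y=gHK^{g-1}$. For such a pair, set
\[
u_j=\eta\,t^{3^{j-1}},\quad v_j=\eta\,t^{2\cdot3^{j-1}}\quad(j<d),\qquad u_d=\eta\,t^g,\quad v_d=\eta\,y,
\]
where a fixed $\eta=n^{-O(1)}$ makes all coordinates at most $1/2$.

Writing exponents in base three, we see that the basis monomials of $\calV$ become, up to powers of $\eta$, the monomials $t^i$ with $0\le i<2g$ and $yt^i$ with $0\le i<g$. So for each $\pi$ there is an $f_\pi\in\calV$, with $O(\log n)$-bit coefficients, whose value at every such query is
\[
2y\,\pi(t)-\pi(t)^2=y^2-(y-\pi(t))^2.
\]
We pad the instance as before and apply Lemma~\ref{lem:realize} with $\zeta=y^2$. The query $(t,y)$ then reports exactly the polynomials with $\pi(t)=y$.

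Two polynomials lie in at most $g-1$ common answers. The $KY$ answers have total size $KH^g$, and those of size at least $H^g/(2Y)$ account for at least half of this total. If $H^g/(2Y)\ge\max\{Q,2\}$, then Lemma~\ref{lem:pointer}, with $\alpha=g-1$ and $\beta=2$, gives $S\ge c_4Kn$ for a constant $c_4>0$.

Now take $K=\lfloor S/(c_4n)\rfloor+1$. We may assume $K\le n$, as otherwise the bound below is trivial. For this $K$ the inequality $S\ge c_4Kn$ fails, so $\max\{Q,2\}>H^{g-1}/(2gK^{g-1})$.

\begin{theorem}\label{theo:linear}
Let $d\ge2$, $c\ge3^d+1$, and $g=3^{d-1}$. Any pointer machine data structure of size at most $S\ge n$ for top-$k$ or threshold queries has worst-case search time $\Omega\bigl(n^{1-1/g}/(S/n)^{g-1}\bigr)$, even for $O(\log n)$-bit inputs and queries. For linear size, this is $\Omega(n^{1-1/3^{d-1}})$.\qed
\end{theorem}

\section{Conclusions}
\label{sec:con}

For histograms in $\bbR^d$ with $O(\log n)$-bit numbers, we have shown that the space exponent for logarithmic-time top-$k$ and threshold queries on a pointer machine is exactly $2d-1$. Our data structure uses the bit length to bound the number of scales and of changes of anchor, and we do not know whether the same size is attainable for arbitrary real inputs. We have also not tried to optimize its preprocessing, which goes through all $n^{O(1)}$ possible queries. For nearly linear space, the exponent of the search time for threshold queries lies between $1-3/3^d$ and $1-2/(3^d-1)$. Finally, our lower bounds need large outputs and so do not apply to top-$1$ queries alone.

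\end{document}
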